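\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{cl}{Claim}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textsc{Gluing hyperconvex metric spaces\\ along arbitrary subsets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a gluing of hyperconvex (injective) metric spaces along an arbitrary closed subset is hyperconvex. If the pieces are locally compact, this happens exactly when every triple of points has a median. In general one has to test, in addition, those families of balls which have all centers but one in a single piece. It follows that a gluing is hyperconvex as soon as the union of any three pieces is. Earlier criteria required the gluing set to be weakly externally hyperconvex. Our characterization extends to countable unions with any pattern of overlaps, and examples show that neither of its two conditions can be dropped.
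\end{abstract}

\section{Introduction}

Call a family of closed balls $\{B(x_i,r_i)\}_{i\in I}$ in a metric space $(X,d)$ \emph{compatible} if $d(x_i,x_j)\le r_i+r_j$ for all $i,j$. The space is \emph{hyperconvex} if each compatible family has a common point. It is \emph{$n$-hyperconvex}, respectively \emph{finitely hyperconvex}, if this holds for families of at most $n$ balls, respectively for finite families. By a theorem of Aronszajn and Panitchpakdi \cite{AP}, the hyperconvex spaces are the injective objects for $1$-Lipschitz maps.

Gluing hyperconvex spaces $X_\lambda$ along a common subset $A$ may destroy hyperconvexity. Pi\k{a}tek \cite{Pia} showed that it is preserved when $A$ is a unique interval. Miesch \cite{Mie} proved the same when $A$ is closed and strongly convex in every piece, and when $A$ is externally hyperconvex in every piece. The most general result known to us is due to Miesch and Pav\'on \cite[Theorem~1.1]{MP1} and contains these. If $A$ is weakly externally hyperconvex in every piece, then the gluing is hyperconvex if and only if $A\cap B(x,d(x,A))$ is externally hyperconvex in $X_\lambda$ whenever $x\notin X_\lambda$. Their assumption on $A$ is necessary when a space is glued to a copy of itself \cite[Theorem~1.2]{MP1}. In general it is not, as they point out by cutting $l_\infty^2$ along the graph of a $1$-Lipschitz function.

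We give a characterization which assumes nothing about the shape of $A$. It involves two conditions. The space $X$ is \emph{modular} if any $x_1,x_2,x_3\in X$ have a \emph{median}, that is, a point $m$ with $d(x_i,m)+d(m,x_j)=d(x_i,x_j)$ for $i\ne j$. We call a subset $Y$ \emph{one-point hyperconvex in $X$} if, for every $x\in X$, each compatible family of balls with centers in $Y\cup\{x\}$ has a common point in $X$. In contrast to weak external hyperconvexity, the common point is allowed to lie outside $Y$.

\begin{thm}\label{thm:gluing}
Let $X$ be the gluing of a family $(X_\lambda)_{\lambda\in\Lambda}$ of hyperconvex spaces along an arbitrary non-empty closed subset $A$. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is hyperconvex.
\item $X$ is modular and every $X_\lambda$ is one-point hyperconvex in $X$.
\item $X_\lambda\cup X_\mu\cup X_\nu$ is hyperconvex for all $\lambda,\mu,\nu\in\Lambda$.
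\end{enumerate}
If there are only two pieces, modularity can be omitted from (ii). If all pieces are locally compact, then $X$ is hyperconvex if and only if it is modular.
\end{thm}

The equivalence of (i) and (ii) does not depend on the pieces meeting in a single set. We call a family of subsets of $X$ a \emph{Baire cover} if every non-empty closed set $F\subset X$ has a non-empty relatively open subset which lies in one member of the family. The pieces of a gluing along $A$ form a Baire cover, and so does every countable closed cover of a complete space. The following theorem is proved in Sections~\ref{sec:finite} and~\ref{sec:arbitrary}.

\begin{thm}\label{thm:cover}
Let $X$ be a complete connected metric space with a Baire cover by hyperconvex subspaces $X_\lambda$.
\begin{enumerate}[(a)]
\item $X$ is finitely hyperconvex if and only if it is modular.
\item $X$ is hyperconvex if and only if it is modular and each $X_\lambda$ is locally compact or one-point hyperconvex in $X$.
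\end{enumerate}
\end{thm}

\begin{cor}\label{cor:countable}
A complete connected metric space which is a countable union of locally compact hyperconvex subspaces is hyperconvex if and only if every triple of points has a median.
\end{cor}

Looking for medians is a familiar first test for hyperconvexity \cite[Section~2]{Lang}. It is not conclusive in general, since $l_1^3$ passes it. For arbitrary complete spaces, Miesch and Pav\'on \cite{MP2} proved that $4$-hyperconvexity implies finite hyperconvexity. Here four cannot be lowered to three, and $c_0$ shows that infinite families are out of reach. By Corollary~\ref{cor:countable}, both limitations disappear for spaces built from countably many locally compact hyperconvex pieces. Unlike the criteria for special complexes in \cite{MieCube,Hae}, it uses no combinatorial structure. Unlike the local-to-global theorem in \cite{MieCH}, it does not presuppose hyperconvexity near the points where the pieces meet.

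At the end of Section~\ref{sec:arbitrary} we derive the sufficient conditions of \cite{Mie,MP1} from Theorem~\ref{thm:gluing}. In Section~\ref{sec:examples} we apply the theorem to gluings which those conditions do not cover. We also show that the number three in (iii) is optimal, and that a modular gluing of two hyperconvex spaces can fail to be hyperconvex even when $A$ is hyperconvex.

\section{Preliminaries}\label{sec:prelim}

All balls are closed and come with a specified center and a radius $r\ge 0$. In a compatible family, several balls with the same center can be replaced by one ball, whose radius is the infimum of their radii.

We use the following standard facts, see \cite{AP} and \cite[Section~2]{Lang}. Hyperconvex spaces are complete and geodesic. A subspace of a hyperconvex space is hyperconvex if and only if it is a $1$-Lipschitz retract. The product of two hyperconvex spaces with the maximum metric is hyperconvex. A non-empty intersection of balls in a hyperconvex space is hyperconvex, and in particular connected. We also need Isbell's injective hull.

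\begin{prop}[\cite{Isb}, {\cite[Section~3]{Lang}}]\label{prop:hull}
Every non-empty metric space $X$ is a subspace of a hyperconvex space $E$ such that
\begin{equation}\label{eq:extremal}
d(p,w)=\sup_{x\in X}\bigl(d(w,x)-d(p,x)\bigr)\qquad\text{for all }p\in E,\ w\in X.
\end{equation}
\end{prop}

\begin{definition}
A non-empty subset $Q\subset X$ is \emph{externally hyperconvex} if each compatible family of balls $B(x_i,r_i)$ with $d(x_i,Q)\le r_i$ has a common point in $Q$. It is \emph{externally $n$-hyperconvex} if this holds for families of at most $n$ balls, and \emph{weakly externally hyperconvex} if it holds for families with at most one center outside $Q$.
\end{definition}

\begin{definition}
Suppose that each of the metric spaces $X_\lambda$ contains a fixed closed isometric copy of a non-empty space $A$. Their \emph{gluing along $A$} arises from the disjoint union by identifying these copies. Its metric extends the metrics of the \emph{pieces} $X_\lambda$, and
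\[
d(x,y)=\inf_{a\in A}\bigl(d(x,a)+d(a,y)\bigr)
\]
for $x,y$ in different pieces, see \cite[Lemma~I.5.24]{BH}.
\end{definition}

\begin{lem}\label{lem:covers}
A countable closed cover of a complete metric space is a Baire cover. A gluing of hyperconvex spaces along $A$ is complete and connected, and its pieces form a Baire cover.
\end{lem}

\begin{proof}
The first statement is Baire's theorem, applied to the closed set $F$.

The gluing is a union of connected sets containing $A$, so it is connected. A Cauchy sequence has a subsequence in one piece, or a subsequence $(x_j)$ whose terms lie in pairwise different pieces. In the second case $d(x_j,A)\le d(x_j,x_{j+1})\to0$. As the pieces and $A$ are complete, the sequence converges in both cases. Finally, a non-empty closed set either lies in $A$, and hence in every piece, or meets one of the open sets $X_\lambda\setminus A$.
\end{proof}

The next lemma is well known, cf.\ \cite[Proposition~2.1]{MP2}.

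\begin{lem}\label{lem:modular}
A connected metric space is modular if and only if it is $3$-hyperconvex.
\end{lem}

\begin{proof}
The medians of $x_1,x_2,x_3$ are the common points of the three balls $B(x_i,r_i)$ determined by $r_i+r_j=d(x_i,x_j)$ for $i\neq j$. So $3$-hyperconvex spaces are modular.

Let $X$ be connected and modular. For $x,y\in X$ the continuous function $g(w)=\frac12(d(x,w)+d(x,y)-d(y,w))$ takes every value in $[0,d(x,y)]$. A median of $x,y,w$ has distance $g(w)$ from $x$ and $d(x,y)-g(w)$ from $y$. Hence $X$ is $2$-hyperconvex. Now take three compatible balls $B(x_i,r_i)$ and a median $m$ of their centers. The numbers $t_i=r_i-d(x_i,m)$ satisfy $t_i+t_j\ge0$ for $i\ne j$. If none is negative, $m$ is a common point. If, say, $t_3<0$, then $B(m,-t_3)$ is contained in the first two balls and meets the third.
\end{proof}

\section{Gluing and finite families of balls}\label{sec:finite}

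In this section $X$ is a complete $3$-hyperconvex space and $n\ge3$ is fixed. Starting from $n$ compatible balls which are far from having a common point, we construct a closed set $\Sigma$, every non-empty relatively open part of which contains the centers of such a family.

\begin{definition}
For a compatible family $\cB=\{B(x_i,r_i)\}_{i=1}^n$ put
\[
h_\cB(w)=\max_i\bigl(d(w,x_i)-r_i\bigr),\qquad \gamma(\cB)=\inf_{w\in X}h_\cB(w).
\]
We call $\cB$ an \emph{obstruction} if $\gamma(\cB)>0$. A ball $B(c,s)$ is a \emph{reduction} of the $k$-th ball of $\cB$ if
\[
d(c,x_k)+s\le r_k\qquad\text{and}\qquad d(c,x_i)\le s+r_i\quad\text{for all }i\ne k.
\]
\end{definition}

Each ball of $\cB$ is a reduction of itself. Replacing the $k$-th ball by a reduction $B(c,s)$ gives a compatible family $\cB'$ with $h_{\cB'}\ge h_\cB$. Therefore
\begin{equation}\label{eq:gap}
\gamma(\cB)\le\gamma(\cB')\le h_{\cB'}(c)\le s .
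\end{equation}
In particular, $\cB'$ is an obstruction if $\cB$ is.

\begin{lem}\label{lem:reduction}
Let $\cB$ be a compatible family of $n$ balls, let $\rho>0$ and let $h_\cB(z)\le\rho$. Then each ball of $\cB$ has a reduction $B(c,s)$ with $s\le n\rho$ and $d(c,z)\le n\rho$.
\end{lem}

\begin{proof}
It suffices to treat the last ball. If $r_n\le(n-2)\rho$, this ball itself will do. Otherwise put $z_0=z$, and for $j=1,\dots,n-1$ choose
\[
z_j\in B(z_{j-1},\rho)\cap B\bigl(x_n,r_n-(j-1)\rho\bigr)\cap B\bigl(x_j,r_j+(j-1)\rho\bigr).
\]
This is possible because the three balls are compatible. Indeed, $d(x_n,x_j)\le r_n+r_j$, and inductively
\[
d(z_{j-1},x_n)\le r_n-(j-2)\rho,\qquad d(z_{j-1},x_j)\le (j-1)\rho+d(z,x_j)\le r_j+j\rho .
\]
Let $c=z_{n-1}$ and $s=(n-2)\rho$. Then $d(c,z)\le(n-1)\rho$ and $d(c,x_n)+s\le r_n$. For $j<n$ we have
\[
d(c,x_j)\le d(c,z_j)+d(z_j,x_j)\le (n-1-j)\rho+r_j+(j-1)\rho=r_j+s. \qedhere
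\]
\end{proof}

For the next two lemmas assume that an obstruction exists, and define
\[
\omega(z)=\inf\{h_\cB(z):\cB\text{ is an obstruction}\},\qquad \Sigma=\{z\in X:\omega(z)=0\}.
\]
The function $\omega$ is non-negative and $1$-Lipschitz, so $\Sigma$ is closed.

\begin{lem}\label{lem:near}
If $\omega(z)<\rho$, then $\Sigma\cap B(z,8n\rho)\ne\emptyset$. In particular, $\Sigma\neq\emptyset$.
\end{lem}

\begin{proof}
Take an obstruction $\cB$ with $h_\cB(z)<\rho$, and replace one of its balls by a reduction $B(c,s)$ as in Lemma~\ref{lem:reduction}. By \eqref{eq:gap}, the new family $\cB'$ satisfies $0<\gamma':=\gamma(\cB')\le n\rho$. Choose $0<\eps<\min\{\gamma',\rho/4\}$ and a point $z'$ with $h_{\cB'}(z')<\gamma'+\eps$. Then
\[
d(z,z')\le d(z,c)+s+\gamma'+\eps\le4n\rho .
\]
Adding $\gamma'-\eps$ to all radii of $\cB'$ gives a compatible family $\cB''$ with $\gamma(\cB'')=\eps>0$ and $h_{\cB''}(z')<2\eps$. Hence $\omega(z')<\rho/2$.

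By repeating this step we obtain points $z_0=z,z_1,z_2,\dots$ with $\omega(z_j)<2^{-j}\rho$ and $d(z_j,z_{j+1})\le4n2^{-j}\rho$. Their limit lies in $\Sigma\cap B(z,8n\rho)$.
\end{proof}

The main step is that the center of an almost smallest reduction is close to $\Sigma$.

\begin{lem}\label{lem:recenter}
Let $\cB=\{B(x_i,r_i)\}_{i=1}^n$ be an obstruction and $1\le k\le n$. Then the $k$-th ball can be replaced by a ball with center in $\Sigma\cap B(x_k,r_k)$ so that the resulting family is again an obstruction.
\end{lem}

\begin{proof}
Put $\gamma=\gamma(\cB)$ and $\delta=\gamma/(40n)$. Let $\sigma$ be the infimum of the radii of all reductions of the $k$-th ball. By \eqref{eq:gap} we have $\gamma\le\sigma\le r_k$. Fix a reduction $B(c,s)$ with $s<\sigma+\delta$, and put $t=\sigma-\delta\in(0,r_k)$. Let $\cB_t$ be the compatible family consisting of $B(x_k,r_k-t)$ and the balls $B(x_i,r_i+t)$, $i\ne k$.

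We claim that $\cB_t$ is an obstruction. If not, $h_{\cB_t}\le\delta/(2n)$ at some point. By Lemma~\ref{lem:reduction}, the $k$-th ball of $\cB_t$ then has a reduction $B(c',s')$ with $s'\le\delta/2$. This means that
\[
d(c',x_k)+(s'+t)\le r_k\qquad\text{and}\qquad d(c',x_i)\le (s'+t)+r_i\quad\text{for }i\ne k .
\]
So $B(c',s'+t)$ is a reduction of the $k$-th ball of $\cB$ with radius at most $\sigma-\delta/2$, which is impossible.

Since $h_{\cB_t}(c)\le s-t<2\delta$, Lemma~\ref{lem:near} provides $p\in\Sigma$ with $e:=d(p,c)\le16n\delta<\gamma/2$. As $e\le s$, we have $p\in B(x_k,r_k)$. Let $\cB'$ arise from $\cB$ by replacing the $k$-th ball with $B(p,s+e)$. This family is compatible, and for all $w\in X$,
\[
d(w,p)-(s+e)\ge d(w,c)-s-2e\ge d(w,x_k)-r_k-2e .
\]
Thus $\gamma(\cB')\ge\gamma-2e>0$.
\end{proof}

\begin{prop}\label{prop:finite}
A complete $3$-hyperconvex space with a Baire cover by finitely hyperconvex subspaces is finitely hyperconvex.
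\end{prop}

\begin{proof}
Suppose that an obstruction exists for some $n$. Since $\Sigma$ is closed and non-empty, there are $z\in\Sigma$, $R>0$ and a finitely hyperconvex subspace $Y$ with $\Sigma\cap B(z,R)\subset Y$. Put $\rho=R/(2n^n)$ and take an obstruction $\cB$ with $h_\cB(z)\le\rho$.

For $k=1,\dots,n$ in turn, replace the $k$-th ball by a reduction, using Lemma~\ref{lem:reduction} with $n^{k-1}\rho$ in place of $\rho$. The radius of the new ball and the distance of its center from $z$ are at most $n^k\rho$. So the new family satisfies $h(z)\le n^k\rho$, as the next step requires. We arrive at an obstruction whose balls are all contained in $B(z,R)$. Applying Lemma~\ref{lem:recenter} to each of these balls in turn, we get an obstruction with all centers in $\Sigma\cap B(z,R)\subset Y$. This contradicts the finite hyperconvexity of $Y$.

Hence $\gamma(\cB)\le0$ for every finite compatible family $\cB$. We conclude with an argument from \cite{AP}. Choose $w_0$ with $h_\cB(w_0)\le1$. If $h_\cB(w_j)\le2^{-j}$, then $\cB\cup\{B(w_j,2^{-j})\}$ is compatible. So there is $w_{j+1}$ with $h_\cB(w_{j+1})\le2^{-j-1}$ and $d(w_j,w_{j+1})\le2^{-j}+2^{-j-1}$. The limit of $(w_j)$ is a common point of $\cB$.
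\end{proof}

Together with Lemma~\ref{lem:modular}, this proves Theorem~\ref{thm:cover}(a).

\section{Gluing along arbitrary subsets}\label{sec:arbitrary}

The constants of the previous section grow with $n$, so infinite families need another argument. The role of $\Sigma$ is now played by the boundary of $X$ in its injective hull.

\begin{definition}
A subset $Y\subset X$ is \emph{almost one-point hyperconvex in $X$} if for every $x\in X$, every compatible family $\{B(x_i,r_i)\}_{i\in I}$ with centers in $Y\cup\{x\}$ and every $\eps>0$, the balls $B(x_i,r_i+\eps)$ have a common point in $X$.
\end{definition}

\begin{lem}\label{lem:compact}
Compact subsets of a finitely hyperconvex space $X$ are almost one-point hyperconvex in $X$.
\end{lem}

\begin{proof}
The centers lie in a compact set, so $I$ splits into finitely many non-empty classes within which the centers have mutual distances at most $\eps/2$. In each class choose an index $j$ such that $r_j\le r_i+\eps/2$ for all $i$ in that class. A common point of the finitely many chosen balls lies in every $B(x_i,r_i+\eps)$.
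\end{proof}

In the next proof we pass from points which witness pairwise intersections to a center of these witnesses. A step of this kind occurs in Miesch's proof of the Helly property for three externally hyperconvex sets \cite[Section~4]{Mie}.

\begin{prop}\label{prop:infinite}
Let $X$ be a complete $3$-hyperconvex space with a Baire cover by sets which are almost one-point hyperconvex in $X$. Then $X$ is hyperconvex.
\end{prop}

\begin{proof}
Let $E\supset X$ be as in Proposition~\ref{prop:hull} and suppose that $E\ne X$. In this proof all balls are taken in $E$. Being complete, $X$ is closed in $E$. Let $Z$ be the closure of $E\setminus X$ and put $S=X\cap Z$. Since $X$ and $Z$ are closed and cover $E$, we have:
\begin{equation}\label{eq:cross}
\text{a connected subset of $E$ which meets both $X$ and $Z$ meets $S$.}
\end{equation}
In particular $S$ is a non-empty closed subset of $X$. So there are $z_0\in S$, $R>0$ and a member $Y$ of the cover with $S\cap B(z_0,R)\subset Y$.

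Choose $p\in E\setminus X$ with $d(p,z_0)\le R/5$, and put
\[
m=d(p,X)\in(0,R/5],\qquad \eta=m/5,\qquad \rho=m+\eta .
\]
Then
\begin{equation}\label{eq:local}
S\cap B(p,4m)\subset Y\qquad\text{and}\qquad B(p,m)\subset Z,
\end{equation}
where the second inclusion holds because $E$ is geodesic. Fix $z\in X$ with $d(z,p)\le\rho$. For $x\in X$ write $f(x)=d(p,x)\ge m$ and
\[
T_x=S\cap B(x,f(x))\cap B(z,\rho).
\]
We have $T_x\subset B(p,2\rho)$, so $T_x\subset Y$ by \eqref{eq:local}. Moreover,
\begin{equation}\label{eq:pairwise}
T_x\cap T_y\neq\emptyset\qquad\text{for all }x,y\in X.
\end{equation}
Indeed, the balls $B(x,f(x))$, $B(y,f(y))$ and $B(z,\rho)$ contain $p\in Z$. So they are compatible, and their intersection meets the $3$-hyperconvex space $X$. This intersection is connected, and \eqref{eq:cross} applies.

\begin{cl}
For every $x\in X$ there is a point $c_x\in Y$ in the set
\[
N_x=B\bigl(x,f(x)-m+\eta\bigr)\cap\bigcap_{t\in T_x}B(t,\rho+\eta).
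\]
\end{cl}

For $t,t'\in T_x$ we have $d(t,t')\le2\rho$ and $d(x,t)\le f(x)\le (f(x)-m)+\rho$. Thus $B(x,f(x)-m)$ and the balls $B(t,\rho)$, $t\in T_x$, form a compatible family with centers in $Y\cup\{x\}$. By the assumption on $Y$, the set $N_x$ meets $X$.

Next, the balls defining $N_x$ are compatible with $B(p,m)$, since $d(p,x)=f(x)$ and $d(p,t)\le2\rho=m+(\rho+\eta)$. As $E$ is hyperconvex, $N_x$ meets $B(p,m)\subset Z$. Since $N_x$ is connected, \eqref{eq:cross} gives a point $c_x\in N_x\cap S$. Using any $t\in T_x$ we find
\[
d(c_x,p)\le(\rho+\eta)+2\rho=3m+4\eta<4m .
\]
So $c_x\in Y$ by \eqref{eq:local}, and the claim is proved.

The ball $B(c_x,\rho+\eta)$ contains $T_x$. By \eqref{eq:pairwise} these balls, for $x\in X$, form a compatible family, and their centers lie in $Y$. Hence there is $w\in X$ with $d(w,c_x)\le\rho+2\eta$ for all $x\in X$. It follows that
\[
d(w,x)\le(\rho+2\eta)+(f(x)-m+\eta)=f(x)+4\eta\qquad\text{for all }x\in X .
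\]
Now \eqref{eq:extremal} gives $d(p,w)\le4\eta<m=d(p,X)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}(b)]
A hyperconvex space is modular, and all its subsets are one-point hyperconvex in it. Conversely, assume the stated conditions. By part (a), $X$ is finitely hyperconvex. Replace each locally compact member of the cover by the family of all its compact subsets. The result is still a Baire cover: if $z\in F$ and $F\cap B(z,R)\subset X_\lambda$ with $X_\lambda$ locally compact, then $X_\lambda\cap B(z,R')$ is compact for some $0<R'\le R$. By Lemma~\ref{lem:compact}, all members of the new cover are almost one-point hyperconvex in $X$. So Proposition~\ref{prop:infinite} applies.
\end{proof}

Hyperconvex subspaces are closed, so Corollary~\ref{cor:countable} follows by Lemma~\ref{lem:covers}.

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Lemma~\ref{lem:covers} and Theorem~\ref{thm:cover}(b) give the equivalence of (i) and (ii), as well as the statement on locally compact pieces. Any triple of points, and any set $X_\lambda\cup\{x\}$, lies in a union of three pieces. Hence (iii) implies (ii). If there are only two pieces, then every triple lies in a set $X_\lambda\cup\{x\}$, so the one-point hyperconvexity of the pieces implies modularity.

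It remains to deduce (iii) from (i), and we may assume $|\Lambda|\ge2$. As observed in \cite[Section~3]{MP1}, the set $A$ is then hyperconvex: the intersection in $X$ of a compatible family of balls centered in $A$ is connected and meets every piece, so it meets $A$. Choose $1$-Lipschitz retractions of all pieces other than $X_\lambda,X_\mu,X_\nu$ onto $A$. Together with the identity of $X_\lambda\cup X_\mu\cup X_\nu$, they define a retraction $\pi$ of $X$ onto this union. For $x,y$ in different pieces and $a\in A$ we have
\[
d(\pi(x),\pi(y))\le d(\pi(x),a)+d(a,\pi(y))\le d(x,a)+d(a,y).
\]
So $\pi$ is $1$-Lipschitz and its image is hyperconvex.
\end{proof}

To compare with earlier work, we verify condition (ii) in the situation of \cite{MP1}. As explained there, this includes the gluings along strongly convex and along externally hyperconvex subsets from \cite{Mie}. We use two facts about a hyperconvex space from \cite[Proposition~1.2 and Section~4]{Mie}. Closed neighborhoods of externally hyperconvex subsets are externally hyperconvex, and any family of bounded, pairwise intersecting, externally hyperconvex subsets has a common point. Write $s(x)=d(x,A)$ and $P(x)=A\cap B(x,s(x))$.

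\begin{cor}[Miesch and Pav\'on \cite{MP1}]
Let $X$ be a gluing of hyperconvex spaces along a set $A$ which is weakly externally hyperconvex in each piece. If $P(x)$ is externally hyperconvex in $X_\lambda$ whenever $x\notin X_\lambda$, then $X$ is hyperconvex.
\end{cor}

\begin{proof}
For $a\in A$, weak external hyperconvexity shows that $P(x)$ meets $B(a,d(x,a)-s(x))$. Hence
\begin{equation}\label{eq:proj}
d(x,w)=s(x)+d(P(x),w)\qquad\text{for }x\notin X_\lambda,\ w\in X_\lambda .
\end{equation}
Consider a compatible family consisting of balls $B(x_i,r_i)$ with $x_i\in X_\lambda$ and one ball $B(x,r)$ with $x\notin X_\lambda$. If $r\ge s(x)$, the closed $(r-s(x))$-neighborhood of $P(x)$ in $X_\lambda$ is externally hyperconvex and lies in $B(x,r)$. By \eqref{eq:proj} its distance from $x_i$ is at most $r_i$, so it contains a common point of the family. If $\delta=s(x)-r>0$, then $d(x_i,P(x))\le r_i-\delta$. Choose $p\in P(x)\cap\bigcap_iB(x_i,r_i)$, and then $p_i\in P(x)\cap B(p,\delta)\cap B(x_i,r_i-\delta)$. The balls $B(p_i,\delta)\subset B(x_i,r_i)$ and $B(x,r)$ are compatible and have their centers in one piece, so they have a common point. Thus each $X_\lambda$ is one-point hyperconvex in $X$.

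For modularity it now suffices to treat three compatible balls $B(x_k,r_k)$ whose centers lie outside $A$ in three different pieces. Put $t_k=r_k-s(x_k)$. Applying \eqref{eq:proj} twice gives $d(P(x_j),P(x_k))\le t_j+t_k$ for $j\ne k$, so we may assume $t_2,t_3\ge0$. Inside the piece containing $x_1$, let $N_1$ be the ball of radius $r_1$ about $x_1$, and for $k=2,3$ let $N_k$ be the closed $t_k$-neighborhood of $P(x_k)$. The sets $N_k\subset B(x_k,r_k)$ are closed, bounded and externally hyperconvex in this piece, and their mutual distances are zero. Therefore their closed $\eps$-neighborhoods, for all $\eps>0$ together, have a common point. It lies in $N_1\cap N_2\cap N_3$.
\end{proof}

\section{Examples}\label{sec:examples}

The basic example of \cite[Section~5]{Mie} consists of two half-planes of $l_\infty^2$ glued along their boundaries. We consider epigraphs of Lipschitz functions instead. Let $A$ be hyperconvex, let $Q\subset A$ be non-empty and put $u=d(\cdot,Q)$. Let $\varphi,\psi\colon A\to\R$ be $1$-Lipschitz functions with
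\[
\varphi+\psi=-2u .
\]
In $A\times\R$ with the maximum metric, the sets
\[
X_1=\{(a,s):s\ge\varphi(a)\},\qquad X_2=\{(b,t):t\ge\psi(b)\}
\]
are $1$-Lipschitz retracts and hence hyperconvex. Both graphs are isometric to $A$. Let $X$ be the gluing of $X_1$ and $X_2$ which identifies $(a,\varphi(a))$ with $(a,\psi(a))$.

\begin{prop}\label{prop:epigraph}
If $Q$ is externally hyperconvex in $A$, then $X$ is hyperconvex. If $Q$ is externally $3$-hyperconvex in $A$, then $X$ is finitely hyperconvex.
\end{prop}

\begin{proof}
For $x=(a,s)\in X_1$ and $y=(b,t)\in X_2$ we have
\[
d(x,y)=\inf_{c\in A}\Bigl(\max\{d(a,c),|s-\varphi(c)|\}+\max\{d(b,c),|t-\psi(c)|\}\Bigr).
\]
We compare this with
\[
D(x,y)=\max\{d(a,b),\ t-\psi(a),\ s-\varphi(b),\ s+t\}.
\]
The Lipschitz bounds and $\varphi+\psi\le0$ give $d(x,y)\ge D(x,y)$. The choice $c=a$ gives $d(x,y)\le3D(x,y)$, because $s-\varphi(a)\le s-\varphi(b)+d(a,b)$ and $\psi(a)-t\le d(a,b)$.

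In the following claim, the index set is restricted to at most two elements if $Q$ is only externally $3$-hyperconvex.

\begin{cl}
Let $\{B(x_i,r_i)\}$ be a non-empty compatible family with $x_i=(a_i,s_i)\in X_1$. Let $y=(b,t)\in X_2$ and $r\ge0$ satisfy $D(x_i,y)\le r_i+r$ for all $i$. Then there is $w\in X_1$ with $d(x_i,w)\le r_i$ for all $i$ and $D(w,y)\le r$, or there is $w\in X_2$ with $D(x_i,w)\le r_i$ for all $i$ and $d(w,y)\le r$.
\end{cl}

Put $\sigma=\sup_i(s_i-r_i)$ and $\tau=t-r$. By assumption the balls $B(a_i,r_i)$ and $B(b,r)$ in $A$ are compatible, and
\begin{equation}\label{eq:heights}
\sigma\le s_i+r_i,\qquad \sigma\le\varphi(b)+r,\qquad \tau\le\psi(a_i)+r_i,\qquad \sigma+\tau\le0 .
\end{equation}
Let $\ell=\max\{0,\,u(b)-r,\,\sup_i(u(a_i)-r_i)\}\le u(b)+r$. There is $q\in Q\cap B(b,r+\ell)\cap\bigcap_iB(a_i,r_i+\ell)$, and then there is $c\in B(q,\ell)\cap B(b,r)\cap\bigcap_iB(a_i,r_i)$. In particular $u(c)\le\ell$.

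We must have $\varphi(c)\ge\sigma$ or $\psi(c)\ge\tau$. Otherwise $\varphi(c)\le\sigma-\eps$ and $\psi(c)\le\tau-\eps$ for some $\eps>0$. By \eqref{eq:heights}, the number $2u(c)=-\varphi(c)-\psi(c)$ then satisfies
\begin{align*}
2u(c)&\ge2\eps-\sigma-\tau\ge\eps,\\
2u(c)&\ge\eps-\sigma-(\psi(b)+r)\ge\eps+2(u(b)-r),\\
2u(c)&\ge\eps-\tau-(\varphi(a_i)+r_i)\ge\eps+2(u(a_i)-r_i),
\end{align*}
which contradicts $u(c)\le\ell$.

If $\psi(c)\ge\tau$, take $w=(c,\max\{\sigma,\varphi(c)\})\in X_1$. The required bounds follow from \eqref{eq:heights} and
\[
\varphi(c)\le s_i+r_i,\qquad\varphi(c)\le\varphi(b)+r,\qquad\varphi(c)+\tau\le\varphi(c)+\psi(c)\le0 .
\]
If $\psi(c)<\tau$, take $w=(c,\tau)\in X_2$. Now the bounds follow from \eqref{eq:heights} and $\varphi(c)\ge\sigma$. This proves the claim.

Suppose that $d\le\kappa D$ on $X_1\times X_2$. Applying the claim to a pair $x,y$ with both radii equal to $D(x,y)/2$, we obtain $d\le\frac{1+\kappa}2D$. Starting from $\kappa=3$ and iterating, we conclude that $d=D$.

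If $Q$ is externally hyperconvex, the claim therefore says that $X_1$ is one-point hyperconvex in $X$. By symmetry so is $X_2$, and $X$ is hyperconvex by Theorem~\ref{thm:gluing}. If $Q$ is externally $3$-hyperconvex, the claim and its symmetric version show that $X$ is $3$-hyperconvex, and Theorem~\ref{thm:cover}(a) applies.
\end{proof}

\begin{example}[A gluing set which is weakly externally hyperconvex in neither piece]
Let $A=l_\infty^n$ and let $Q=[-1,1]^n$, which is a ball and hence externally hyperconvex. For any $1$-Lipschitz function $\chi$ vanishing outside $Q$, the functions $\varphi=\chi-u$ and $\psi=-\chi-u$ are $1$-Lipschitz. So $X$ is hyperconvex.

Choose $\chi$ equal to half the first coordinate near the origin. For small $\delta>0$, the balls $B((0,3\delta),2\delta)$ and $B((0,0),\delta)$ in $X_1$ are compatible and meet the graph of $\varphi$, and the second is centered on it. Points of the first ball have height at least $\delta$, whereas points of the graph in the second have height at most $\delta/2$. So the gluing set is not weakly externally hyperconvex in $X_1$. The same argument applies to $X_2$.
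\end{example}

\begin{example}[Modularity is not enough without local compactness]
Let $A=l_\infty$, $Q=c_0$ and $\varphi=\psi=-u$. The subspace $c_0$ is externally $n$-hyperconvex in $l_\infty$ for every $n$ \cite[Section~2]{MP2}. Hence $X$ is a finitely hyperconvex gluing of two hyperconvex spaces along a hyperconvex subset.

The points $x=(0,1)\in X_1$ and $y=(0,1)\in X_2$ have distance $1$ from the gluing set. So $B(x,1)\subset X_1$ and $B(y,1)\subset X_2$, and therefore
\[
B(x,1)\cap B(y,1)=\{(a,-u(a)):\|a\|\le1,\ 1+u(a)\le1\}.
\]
This is an isometric copy of the unit ball of $c_0$. It is not hyperconvex, because the balls of radius $1/2$ about the standard unit vectors have no null sequence in common. Thus $X$ is not hyperconvex.
\end{example}

\begin{example}[Testing pairs of pieces is not enough]
We use the usual example of a failure of Gromov's link condition. In $l_1^3$ consider the squares $Q_k=\{\xi\in[0,1]^3:\xi_k=0\}$, $k=1,2,3$, and let $A$ be the union of the three edges of the cube at the origin. Axis-parallel rectangles in $l_1^2$ are hyperconvex, being $1$-Lipschitz retracts of $l_1^2\cong l_\infty^2$. The space $X_k=Q_k\cup A$ is a square with a segment attached at one point, so it is hyperconvex by \cite[Theorem~1.1]{Mie}.

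The gluing $X$ of the $X_k$ along $A$ is the subspace $Q_1\cup Q_2\cup Q_3$ of $l_1^3$. The union of any two different pieces is isometric to a rectangle in $l_1^2$. It is therefore hyperconvex, and every $X_k$ is one-point hyperconvex in $X$. But the only median of $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$ in $l_1^3$ is $(1,1,1)\notin X$. So in Theorem~\ref{thm:gluing} modularity cannot be omitted from (ii), and three cannot be replaced by two in (iii).
\end{example}

Finally, countability is needed in Corollary~\ref{cor:countable}. The space $l_1^3$ is modular and is a union of parallel hyperconvex planes. The four balls of radius $1$ about $(0,0,0)$, $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$ are compatible. They have no common point, since the distances from any point to their centers add up to at least $6$.

\end{document}
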